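\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nat}{\mathbb N}
\newcommand{\mso}{\textsc{mso}\xspace}
\newcommand{\msou}{\textsc{mso+u}\xspace}
\newcommand{\msol}{\textsc{mso+}$L$\xspace}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\sts}{\mathbf s}
\newcommand{\stt}{\mathbf t}
\begin{document}

\title{Decidable Borel extensions of \mso on $(\Nat,<)$\\ are locally regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which languages of infinite words can be added as predicates to monadic second-order logic on $(\Nat,<)$ without losing decidability. We prove that a Borel language can be added only if it is locally regular, i.e.~the inverse image of an $\omega$-regular language under a map where every output letter depends on finitely many input letters, and every input letter affects finitely many output letters. In particular, it must be a Boolean combination of $F_\sigma$ sets. If the language is prefix-independent, or if the logic may apply it to suffixes, then the extension is decidable exactly when the language is $\omega$-regular. The earlier general result of this kind required a neutral letter.
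\end{abstract}

\section{Introduction}
By B\"uchi's theorem~\cite{Buc62}, monadic second-order logic (\mso) has a decidable theory over $(\Nat,<)$. How much can be added to the logic before this fails? A general way of adding something is to take a language $L\subseteq\Sigma^\omega$ and introduce a predicate
\begin{align*}
L(w),
\end{align*}
which says that the word $w$, represented by a tuple of sets, belongs to $L$. We write \msol for the resulting logic, and call it decidable if its theory over $(\Nat,<)$ is decidable.

Some nonregular languages are harmless, e.g.~the one whose only member is the characteristic word of the factorials~\cite{ER66}. This language brings new information about finite portions of a word, but no new way of passing to the limit. We show that every harmless Borel language is like that.

Call a map $h:\Sigma^\omega\to\Gamma^\omega$, with $\Gamma$ finite, \emph{local} if there are finite intervals $W_0,W_1,\ldots$ whose least elements tend to infinity, such that the $n$-th letter of $h(w)$ depends only on the restriction of $w$ to $W_n$. A language is \emph{locally regular} if it is the inverse image of an $\omega$-regular language under a local map.

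\begin{theorem}\label{thm:main}
If $L$ is Borel and \msol is decidable, then $L$ is locally regular. In particular, $L$ is a Boolean combination of $F_\sigma$ sets.
\end{theorem}

The second sentence follows from the first, because local maps are continuous and $\omega$-regular languages are Boolean combinations of $F_\sigma$ sets, by McNaughton's theorem. Thus the topological bound given by determinisation is a consequence of decidability alone.

The condition in Theorem~\ref{thm:main} is not sufficient, since every singleton language is locally regular. We get an exact characterisation when the new predicate treats all starting positions alike. A language is \emph{prefix-independent} if $aw\in L\Leftrightarrow w\in L$ holds for every letter $a$.

\begin{theorem}\label{thm:shift}
Let $L$ be Borel. The extension of \mso by the predicate ``the suffix of $w$ that starts at position $x$ belongs to $L$'' is decidable if and only if $L$ is $\omega$-regular. In particular, if $L$ is prefix-independent, then \msol is decidable if and only if $L$ is $\omega$-regular.
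\end{theorem}

\paragraph*{Background.} Extensions of \mso by sets of positions correspond to singleton languages. Many of them are decidable~\cite{ER66,Sem84,CT02}, while adding functions usually leads to undecidability~\cite{ER66,Tho75}. The search for a decidable extension with new asymptotic power centred on the unbounding quantifier~\cite{Boj04}, which can be added to weak \mso~\cite{Boj11}. Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16} showed that the full logic \msou is undecidable. Later it was shown that \msou is the same as \msol for the language of words with unbounded blocks of zeros, and that the language of ultimately periodic words also gives undecidability~\cite{BDGPS20}.

The closest earlier work is by Boja\'nczyk, Kelmendi, Stefa\'nski and Zetzsche~\cite{BKSZ20}. They set the goal of classifying the languages $L$ for which \msol is undecidable, and prove undecidability for every nonregular $L$ with a neutral letter, i.e.~a letter that can be inserted and deleted freely. Their proof uses this letter to move infinitely many words into prescribed intervals, and in this way defines the unbounding quantifier. This is not available for languages that are sensitive to distances, such as those that speak about frequencies. A neutral letter makes the suffix predicate definable, so Theorem~\ref{thm:shift} contains the Borel case of their result. Their result also covers languages that are not Borel. We do not know if our theorems remain true for such languages.

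Our proof rests on the lemma about vector sequences from~\cite{BPT16}, which we apply to weighted positions in the style of asymptotic \mso~\cite{BCC14}. The use of residuals inside the logic goes back to~\cite{ZKL17}. We also borrow Talagrand's description of comeagre sets~\cite{Tal80}, a covering argument from the theory of analytic gaps~\cite{Tod96}, Hausdorff's analysis of differences of closed sets (see~\cite{Kec95}), and Wagner's chains~\cite{Wag79}.

\paragraph*{Conventions.} For the rest of the paper, fix an extension of \mso by finitely many predicates, and \emph{assume that it is decidable}. Unless stated otherwise, formulas belong to this logic, and \emph{definable} means definable without parameters. ``Almost all'' means all but finitely many. A language is \emph{tail-invariant} if changing finitely many letters of a word does not affect membership. Locally regular languages are closed under Boolean operations, since two local maps can be paired into one.

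\section{Telling colours apart}
This section gives three consequences of decidability. They all come from Trakhtenbrot's inseparability theorem (see~\cite{BGG97}): no decidable set of first-order sentences about directed graphs contains all sentences that are true in every graph, and omits all sentences that are false in some finite graph.

Let $\varphi(X)$ be a formula, possibly with further free variables, called parameters. We say that $\varphi$ \emph{tells apart $k$ colours} if there are values of the parameters and pairwise disjoint infinite sets $P_1,\ldots,P_k\subseteq\Nat$, called colours, such that an infinite set $X\subseteq P_1\cup\cdots\cup P_k$ satisfies $\varphi$ if and only if almost all of its elements have the same colour.

\begin{lemma}\label{lem:colours}
For every formula there is a bound on the number of colours that it tells apart.
\end{lemma}
\begin{proof}
Suppose that $\varphi$ has no such bound. Let $G$ be a directed graph with vertices $1,\ldots,k$, and take parameters for $k$ colours. Choose sets $E\subseteq D$ of coloured positions with the following properties, where $x^+$ is the successor of $x$ in $D$. Every colour appears infinitely often in $D$. The pairs (colour of $x$, colour of $x^+$) with $x\in E$ are exactly the edges of $G$, each appearing infinitely often.

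Take as vertices the infinite sets $X\subseteq D$ that satisfy $\varphi$, and identify $X$ with $Y$ when $\varphi(X\cup Y)$ holds. Put an edge from $X$ to $Y$ when some infinite $Z\subseteq E$ satisfies $\varphi(X\cup Z)$ and $\varphi(Y\cup Z^+)$. The resulting graph is $G$, and the formulas that describe it do not depend on $G$.

For a first-order sentence $\sigma$, consider the following sentence: for all values of the parameters and of $D,E$, if these formulas describe a graph, then that graph satisfies $\sigma$. It is true if $\sigma$ holds in all graphs, and false if $\sigma$ fails in some finite graph. This contradicts Trakhtenbrot's theorem.
\end{proof}

We recall some terminology from~\cite{BPT16}. A vector sequence of dimension $d$ is an element of $(\Nat^d)^\omega$. A \emph{selection} from it is a number sequence obtained by picking one coordinate of each vector. A vector sequence $\mathbf f$ is an \emph{asymptotic mix} of $\mathbf g$ if for every selection from $\mathbf f$, some selection from $\mathbf g$ is bounded on the same sets of indices. The first lemma of~\cite{BPT16} says that for every $d\ge2$, some vector sequence of dimension $d$ is not an asymptotic mix of any vector sequence of dimension $d-1$. Since coordinates can be repeated, the same holds for all smaller positive dimens	ions.

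\begin{lemma}\label{lem:diagonal}
Let $\varphi(X)$ be a formula with fixed values of parameters, and let $P_0,P_1,\ldots\subseteq\Nat$ be pairwise disjoint infinite sets. If $\varphi$ holds for every infinite subset of every $P_i$, then it holds for some infinite subset of $\bigcup_i P_i$ that has finite intersection with every $P_i$.
\end{lemma}
\begin{proof}
Suppose not, and give weight $i$ to the positions in $P_i$. A set of weighted positions has unbounded weights if and only if it has an infinite subset in which no infinite set satisfies $\varphi$. Therefore boundedness of weights is expressible. We use it to tell apart $k$ colours, with a formula that does not depend on $k$.

Every weight appears arbitrarily far, so we can choose weighted positions and group them, from left to right, into \emph{rows} as follows. The rows get colours $1,\ldots,k$ cyclically. A row of colour $j$ consists of $j$ consecutive \emph{cells}, and each cell in the $n$-th row has positions of weights $0,\ldots,n$. Rows and cells are given by parameters, and a row is represented by its first position. A \emph{filling} of a sequence of rows picks one position in each cell, and so describes a sequence of vectors.

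Consider this property of an infinite set $X$ of rows: for all rows
\begin{align*}
x_0<y_0<x_1<y_1<\cdots
\end{align*}
from $X$, every filling of $x_0,x_1,\ldots$ is an asymptotic mix of some filling of $y_0,y_1,\ldots$. The property is expressible, because $y_i$ is found from $x_i$ as the next chosen row. If almost all rows in $X$ have one colour, then the property holds, since for almost all $i$ the vector in $x_i$ can be copied to $y_i$. Otherwise two colours $d>d'$ appear infinitely often in $X$. Take a vector sequence of dimension $d$ that is not an asymptotic mix of any vector sequence of dimension $d'$. Choose $x_i$ of colour $d$, far enough to hold the $i$-th vector, and choose $y_i$ of colour $d'$. This violates the property. We have contradicted Lemma~\ref{lem:colours}.
\end{proof}

\paragraph*{Pieces and streams.} A \emph{piece} is a labelling of a nonempty finite interval of $\Nat$ by letters. A word \emph{contains} a piece if it agrees with the piece on this interval. A \emph{stream} is an infinite set of pieces with pairwise disjoint intervals, and a \emph{substream} is an infinite subset of a stream. A stream can be represented by a word and two sets of endpoints, so the logic can quantify over streams. A set of pieces is \emph{unbounded} if its pieces start arbitrarily far. Given countably many unbounded sets, one can build a single stream by taking infinitely many pieces from each.

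A set $R$ of pieces is \emph{asymptotically definable} if ``almost all pieces of the stream belong to $R$'' is a definable property of streams. We view a finite interval as a structure for \mso, with the order and a predicate $R(x,y,w)$, which says that the restriction of the labelling $w$ to $[x,y]$ belongs to $R$.

A formula $\varepsilon(x,y)$ over this vocabulary, with parameters, \emph{matches colours} if the following holds for every finite sequence of numbers $c_1,\ldots,c_r$. There are intervals starting arbitrarily far in which, for some values of the parameters and some positions $x_1<\cdots<x_r$,
\begin{align*}
\varepsilon(x_i,x_j)\quad\Leftrightarrow\quad c_i=c_j.
\end{align*}

\begin{lemma}\label{lem:intervals}
If $R$ is asymptotically definable, then no formula matches colours.
\end{lemma}
\begin{proof}
For every formula $\theta$ about finite intervals, we can compute a formula which says that $\theta$ holds in almost all intervals of a given sequence $J_0<J_1<\cdots$. Here a position variable is represented by a set with one element in each interval. The construction is by induction on $\theta$. The atomic case is the assumption on $R$, and conjunction is immediate. For an existential quantifier, the witnesses from all intervals are combined into one set. Finally, $\neg\theta$ holds almost always if and only if there is no infinite subsequence on which $\theta$ holds almost always. By quantifying over the sequence, we can decide if a sentence holds in all intervals that start sufficiently far.

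Suppose that $\varepsilon$ matches colours. Given a finite graph, take a sequence $c_1,\ldots,c_r$ which lists the vertices, and then lists each edge as two consecutive entries. Let $D=\{x_1,\ldots,x_r\}$, and let $E$ mark the first entry of each edge. As in Lemma~\ref{lem:colours}, fixed formulas recover the graph from $\varepsilon,D,E$. Consider the sentence which says that every graph described by these formulas satisfies $\sigma$. It holds in all intervals if $\sigma$ holds in all graphs, and it fails in intervals starting arbitrarily far if $\sigma$ fails in a finite graph. This contradicts Trakhtenbrot's theorem.
\end{proof}

\section{Closures}
A word \emph{meets} a stream if it contains infinitely many of its pieces. A language $M$ \emph{avoids} a stream if no word in $M$ meets it. Define
\begin{align*}
\cl(M)=\{w : \text{$w$ meets no stream that is avoided by $M$}\}.
\end{align*}
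The operation $\cl$ is monotone and idempotent. The language $\cl(M)$ contains $M$, is tail-invariant, and is definable if $M$ is. In this section we show that closures of definable Borel languages are locally regular.

\begin{lemma}\label{lem:principal}
Let $M$ be a definable Borel language. There is a set $C$ of pieces, closed under restriction to subintervals, such that $M$ avoids a stream if and only if only finitely many pieces of the stream belong to $C$.
\end{lemma}
\begin{proof}
We assume that $M$ is nonempty, since otherwise $C=\emptyset$ works. ``Avoided'' means avoided by $M$.

We begin with a claim: if $\sts_0,\sts_1,\ldots$ are avoided streams, then some avoided stream has infinitely many pieces from each of them. Choose disjoint intervals and give them weights, using every weight infinitely often, so that in an interval of weight $k$ we can fix disjoint pieces, one from each of $\sts_0,\ldots,\sts_k$. Let $\varphi(X)$ say that the fixed pieces in the intervals from $X$ form an avoided stream. This holds whenever $X$ is an infinite set of intervals of one weight. By Lemma~\ref{lem:diagonal}, it holds for some $X$ whose weights tend to infinity, which proves the claim.

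Call a set of pieces \emph{safe} if it contains no avoided stream. Finite unions of safe sets are safe. Since $M$ is Borel, there is a continuous surjection $\pi:\Nat^\omega\to M$. For $Z\subseteq\Nat^\omega$, let $C(Z)$ be the set of pieces contained in words from $\pi(Z)$. Call a subset of $\Nat^\omega$ \emph{covered} if it is a countable union of sets $Z$ with $C(Z)$ safe. We show that the entire space is covered.

Let $Z$ be the closed set that remains after removing all covered basic open sets. The removed part is covered. Suppose that $Z$ is nonempty. If a basic open set $U$ intersects $Z$, then $C(U\cap Z)$ is not safe, since otherwise $U$ would be covered. Hence $C(U\cap Z)$ contains an avoided stream $\sts_U$. By the claim, some avoided stream $\sts$ has infinitely many pieces from each $\sts_U$. For every $n$, the set
\begin{align*}
\{z\in Z : \text{$\pi(z)$ contains a piece of $\sts$ that starts after $n$}\}
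\end{align*}
is therefore open and dense in $Z$. By the Baire category theorem, some word in $\pi(Z)\subseteq M$ meets $\sts$, a contradiction.

It follows that there are safe sets $C_0\subseteq C_1\subseteq\cdots$, each closed under restriction, such that every word in $M$ has all its pieces in one of them. In particular, a stream with finitely many pieces in each $C_k$ is avoided.

Suppose that infinitely many of the differences $C_{k+1}\setminus C_k$ are unbounded, and build a stream with infinitely many pieces from each unbounded difference. A substream taken from one difference is not avoided, by safety. A substream with finitely many pieces from each difference is avoided. This contradicts Lemma~\ref{lem:diagonal}, applied to the formula ``the substream is not avoided''.

Therefore, for some $k$, all later differences are bounded. Let $C=C_k$. A stream with finitely many pieces in $C$ has finitely many in each $C_j$, so it is avoided. An avoided stream has finitely many pieces in $C$, by safety.
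\end{proof}

The set $C$ is asymptotically definable, because a stream has almost all pieces in $C$ if and only if it has no avoided substream. Moreover,
\begin{align}\label{eq:closure}
w\in\cl(M)\quad\Leftrightarrow\quad\text{all pieces of $w$ that start far enough are in $C$.}
\end{align}

\paragraph*{Thin automata.} A \emph{layered automaton} consists of a finite set of states $Q_y$ for each $y\in\Nat$, and transition functions $Q_y\times\Sigma\to Q_{y+1}$. For a labelling $m$ of $[x,y)$, write $Q_x\cdot m\subseteq Q_y$ for the image of $Q_x$ after reading $m$. The automaton is \emph{$k$-thin} if for every $x$ there is some $y>x$ such that $|Q_x\cdot m|\le k$ for all labellings $m$ of $[x,y)$. Reading more letters cannot enlarge the image. By K\"onig's lemma, if the automaton is not $k$-thin, then there is a position $x$ and a labelling $m$ of $[x,\infty)$ with
\begin{align}\label{eq:thick}
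|Q_x\cdot m[x,y)|>k\qquad\text{for all $y>x$.}
\end{align}

If the automaton is $k$-thin, let $x_0=0$ and let $x_{n+1}$ be the least $y$ that works for $x_n$. Call $B_n=[x_n,x_{n+1})$ the $n$-th \emph{block}. For a word $w$, define
\begin{align*}
Q^n(w)=Q_{x_n}\cdot w|_{B_n}.
\end{align*}
We number the elements of this set using $\{1,\ldots,k\}$, in a way that depends only on $n$ and $w|_{B_n}$. Reading the next block maps $Q^n(w)$ into $Q^{n+1}(w)$. In terms of the numbers, this map depends only on $n$ and the restriction of $w$ to $B_n\cup B_{n+1}$.

\begin{lemma}\label{lem:closure}
If $M$ is a definable Borel language, then $\cl(M)$ is locally regular.
\end{lemma}
\begin{proof}
Let $C$ be as in Lemma~\ref{lem:principal}. The \emph{residual} of a piece $u$ is the set of finite, possibly empty, words $v$ such that the piece $uv$ belongs to $C$. For a position $a$, consider the layered automaton where $Q_y$ consists of the residuals of pieces on intervals $[x,y)$ with $a\le x<y$.

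We claim that this automaton is $k$-thin for some $a$ and $k$. Suppose not. For given $a$ and $k$, take $x$ and $m$ as in~\eqref{eq:thick}. For $y>x$ and a finite word $v$, define the \emph{profile} of $(y,v)$ to be the set of pieces $u$, on intervals $[x',x)$ with $a\le x'<x$, such that
\begin{align*}
u\cdot m[x,y)\cdot v\in C.
\end{align*}
The residual of $u\cdot m[x,y)$ is determined by which profiles of pairs $(y,v)$ contain $u$. Hence every $y$ has more than $\log_2k$ profiles. There are finitely many profiles altogether, so more than $\log_2k$ of them appear for infinitely many $y$.

Let $c_1,\ldots,c_r$ be a sequence of numbers, and suppose that $k\ge2^r$. We can then choose pairs $(y_1,v_1),\ldots,(y_r,v_r)$ with $y_i+|v_i|<y_{i+1}$, whose profiles are equal exactly when the corresponding numbers are equal. Work in the interval from $a$ to $y_r+|v_r|$. The parameters give $x$, the labelling $m$, the endpoints $y_i$ and $y_i+|v_i|$, and a second labelling that holds the words $v_i$. A fixed formula says that the pairs at $y_i$ and $y_j$ have the same profile. Since $a$ was arbitrary, this formula matches colours, contradicting Lemma~\ref{lem:intervals}.

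Fix $a$ and $k$ as in the claim. By~\eqref{eq:closure} and closure of $C$ under restriction, $w\in\cl(M)$ if and only if, for some $n$, some state in $Q^n(w)$ never reaches the empty residual when reading the rest of $w$. Let the $n$-th letter of $h(w)$ be the map from $Q^n(w)$ to $Q^{n+1}(w)$, restricted to nonempty residuals on both sides, and written as a partial function on $\{1,\ldots,k\}$. Then $h$ is local, and the condition above says that these partial functions admit an infinite path from some point on. This is an $\omega$-regular property of $h(w)$.
\end{proof}

\section{Tail-invariant languages}
We now show that a tail-invariant definable Borel language is a Boolean combination of closures. For this we need a way of gluing words.

Consider a local map $h:\Sigma^\omega\to\Gamma^\omega$ and a morphism $\alpha:\Gamma^+\to S$ into a finite semigroup. The pair \emph{recognises} $h^{-1}(K)$ if membership of $u_0u_1\cdots$ in $K$ depends only on the sequence $\alpha(u_0),\alpha(u_1),\ldots$. Any finitely many locally regular languages are recognised by a common pair, by the corresponding fact for $\omega$-regular languages~\cite{PP04}.

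We call the positions of $h(w)$ \emph{indices}. For each index $i$ choose a finite interval $G_i$, its \emph{guard}, so that the output letters before $i$ depend only on positions $\le\max G_i$, and the remaining ones depend only on positions $\ge\min G_i$. By locality, we can ensure that $\min G_i$ tends to infinity. The \emph{value} of $w$ from $i$ to $j$ is the image under $\alpha$ of the letters of $h(w)$ with indices in $[i,j)$. It depends only on the restriction of $w$ to $[\min G_i,\max G_j]$.

A \emph{frame} for $w$ is an infinite set $I$ of indices, with disjoint and increasing guards, together with an idempotent $e$ which is the value of $w$ from $i$ to $j$ for all $i<j$ in $I$. By Ramsey's theorem, every infinite set of indices contains a frame for $w$. We will use the following observation.
\begin{itemize}
\item[($*$)] If $w$ and $w'$ have a common frame $(I,e)$ and agree on the guards of $I$, then they belong to the same tail-invariant languages recognised by $(h,\alpha)$.
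\end{itemize}
Indeed, consider the word that follows $w$ up to the first guard of $I$, and then follows $w'$. It differs from $w'$ in finitely many positions, and its image under $h$ factorises along $I$ with the same values as $h(w)$.

\begin{lemma}\label{lem:baire}
Let $F$ be locally regular and let $M$ be Borel, both tail-invariant. Suppose that some word of $F$ meets a stream $\sts$. Then there is a stream $\stt$ such that:
\begin{enumerate}[(a)]
\item some word of $F$ meets $\stt$;
\item every word that meets $\stt$ also meets $\sts$;
\item the words of $F$ that meet $\stt$ are either all in $M$, or all outside $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(h,\alpha)$ recognise $F$. Among the words of $F$ that meet $\sts$ and their frames, choose $w$ and $(I,e)$ so that the ideal $S^1eS^1$ is minimal under inclusion. By shrinking $I$, we may assume that $w$ contains a piece of $\sts$ between every two guards of $I$. Let $H$ be the set of elements of $eSe$ that generate the same ideal as $e$. It is a standard fact about finite semigroups that $H$ is a group with identity $e$.

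For $i<j$ in $I$, a \emph{segment} from $i$ to $j$ is a piece on $[\min G_i,\max G_j]$ that agrees with $w$ on $G_i$ and $G_j$, and has its value in $H$. For example, $w$ itself provides a segment from $i$ to $j$. A \emph{path} is a sequence of segments, each starting at the index where the previous one ends. Let $\mathcal P$ be the set of infinite paths that start at $\min I$. It is the set of branches of a countable tree, and hence a Polish space. For $p\in\mathcal P$, let $\gamma(p)$ be the word that follows $w$ up to the first guard, and then follows $p$. The map $\gamma$ is continuous. By Ramsey's theorem, $\gamma(p)$ has a frame among the endpoints of its segments. The idempotent of this frame is in $H$, so it is $e$. By~($*$), we have $\gamma(p)\in F$.

The set $\gamma^{-1}(M)$ has the Baire property. Replacing $M$ by its complement if necessary, we may assume that it is comeagre among the extensions of some finite path. Any two finite paths from $\min I$ can be extended to end at the same index. They then have the same continuations, and exchanging one for the other does not affect membership in $\gamma^{-1}(M)$, by tail-invariance. Therefore $\gamma^{-1}(M)$ is comeagre in all of $\mathcal P$. Choose dense open sets $U_0\supseteq U_1\supseteq\cdots$ whose intersection is contained in it.

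We build the pieces of $\stt$ from left to right. For the $n$-th piece, choose $i_n\in I$ so that the guard of its predecessor in $I$ lies after all previous pieces. Only finitely many paths lead from $\min I$ to $i_n$. By treating them one after another, we find a nonempty finite path $q_n$, from $i_n$ to some $j_n$, such that every path in $\mathcal P$ which contains $q_n$ belongs to $U_n$. The $n$-th piece is glued from three parts: the segment of $w$ from the predecessor of $i_n$ to $i_n$, the path $q_n$, and the segment of $w$ from $j_n$ to its successor in $I$.

Each piece of $\stt$ contains a piece of $\sts$, which gives~(b). Joining the pieces with segments of $w$ gives~(a). For~(c), let $w'\in F$ meet $\stt$. Choose an infinite set $N$ such that $w'$ contains the $n$-th piece for all $n\in N$, and $\{i_n:n\in N\}$ is a frame for $w'$, with idempotent $f$. Take $n<n'$ in $N$. The value $g$ of $w'$ from $j_n$ to $i_{n'}$ lies in $eSe$, thanks to the outer parts of the pieces. Since $f\in Hg$, also $f\in eSe$. The word $w'$ belongs to $F$ and meets $\sts$, so by minimality $f$ generates the same ideal as $e$. Since $g$ is a factor of $f$, it follows that $g\in H$.

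Thus, from some point on, $w'$ is glued from the paths $q_n$ with $n\in N$ and from segments between them. In other words, $w'$ differs in finitely many positions from $\gamma(p)$, for some $p$ that belongs to infinitely many $U_n$, and hence to all of them. Therefore $w'\in M$.
\end{proof}

Let $M$ be a tail-invariant definable Borel language. Write $M_i$ for $M$ when $i$ is even, and for its complement when $i$ is odd. Define
\begin{align*}
F_0=\cl(M_0),\qquad F_{i+1}=\cl(F_i\cap M_{i+1}).
\end{align*}
By induction and Lemma~\ref{lem:closure}, each $F_i$ is definable and locally regular, and hence Borel. We have $M\subseteq F_0$, $F_{i+1}\subseteq F_i$ and $F_i\setminus F_{i+1}\subseteq M_i$. Therefore, if some $F_k$ is empty, then
\begin{align}\label{eq:difference}
M=(F_0\setminus F_1)\cup(F_2\setminus F_3)\cup\cdots
\end{align}
is a finite union, and $M$ is locally regular.

\begin{lemma}\label{lem:chain}
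Some $F_k$ is empty. Furthermore, if $M$ is defined by a formula $\varphi$ with finite sets as parameters, then $k$ can be bounded in terms of $\varphi$ alone.
\end{lemma}
\begin{proof}
Finite sets are definable, so such parameters do not take us outside the definable languages.

We first show that if some word of $F_i$ meets a stream $\sts$, then so does some word of $F_i\setminus F_{i+1}$. Apply Lemma~\ref{lem:baire} to $F_i$ and $M$, yielding $\stt$. The language $F_i$ is the closure of a subset of $F_i\cap M_i$, so by~(a) some word of $F_i\cap M_i$ meets $\stt$. By~(c), the language $F_i\cap M_{i+1}$ avoids $\stt$, and so no word of $F_{i+1}$ meets $\stt$. Any word given by~(a) is then as required, thanks to~(b).

Suppose that $F_k$ is nonempty, with $k\ge2$ even. Let $(h,\alpha)$ recognise $F_0,\ldots,F_{k+1}$. For $i=k,k-1,\ldots,0$ we choose a word $w_i\in F_i\setminus F_{i+1}$ with a frame $(I_i,e_i)$. For $i=k$ any choice will do, and one exists by the previous paragraph. Given $w_{i+1}$, form a stream of its pieces, each one covering the guards of three consecutive indices of $I_{i+1}$. Since $w_{i+1}\in F_i$, some $w_i\in F_i\setminus F_{i+1}$ meets this stream. Choose $I_i$ among the middle indices of those pieces that $w_i$ contains. Then $I_i\subseteq I_{i+1}$, the two words agree on the guards of $I_i$, and $e_i\in e_{i+1}Se_{i+1}$. Consequently, all the words $w_i$ agree on the guards of $I_0$, and
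\begin{align}\label{eq:absorb}
e_ie_j=e_je_i=e_i\qquad\text{for $i\le j$.}
\end{align}

Cut $\Nat$ at the first positions of the guards of $I_0$, and call the intervals between consecutive cuts \emph{slots}. Give the slots \emph{levels} $0,\ldots,k-1$ cyclically. For an infinite set $X$ of slots, let $w[X]$ be the word that follows $w_i$ on each slot of level $i$ that belongs to $X$, and follows $w_k$ everywhere else. Let $i$ be the least level that appears infinitely often in $X$. By~\eqref{eq:absorb}, some subset of $I_0$ is a frame for $w[X]$ with idempotent $e_i$. By~($*$), the word $w[X]$ belongs to $F_i\setminus F_{i+1}$. Hence
\begin{align*}
w[X]\in M\quad\Leftrightarrow\quad\text{$i$ is even.}
\end{align*}

The word $w[X]$ is obtained from $X$ by a fixed formula, whose parameters are the cuts, the word $w_k$, and the word $w[\text{all slots}]$. For an infinite set $X$ of slots with even levels, consider the property
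\begin{align*}
w[Y\cup Z^+]\in M\qquad\text{for all infinite $Y,Z\subseteq X$,}
\end{align*}
where $Z^+$ is the set of slots that directly follow those in $Z$. It holds if almost all slots of $X$ have the same level. If two levels $i<j$ appear infinitely often, then it fails for $Y$ of level $j$ and $Z$ of level $i$. We have told apart $k/2$ colours, using a formula that depends only on $\varphi$. By Lemma~\ref{lem:colours}, this bounds $k$.
\end{proof}

\section{Arbitrary Borel languages}
To remove the assumption of tail-invariance, we need to control the residuals of a language. The following lemma will show that finitely many tails are enough to distinguish them.

\begin{lemma}\label{lem:family}
Suppose that a formula defines a tail-invariant Borel language whenever its parameters are finite sets. Then only finitely many languages arise this way.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:chain} and~\eqref{eq:difference}, each of the languages is determined by its closures $F_0,\ldots,F_k$, for a fixed $k$. It is therefore enough to fix $i$ and show that the countable family $\mathcal F$ of all values of $F_i$ is finite. This family is defined by one formula with finite parameters.

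Call a stream \emph{homogeneous} if every $F\in\mathcal F$ that avoids one of its substreams avoids the whole stream. This property is definable. Every stream has a homogeneous substream: go through $\mathcal F$, passing to an avoided substream whenever possible, and take a diagonal. The \emph{type} of a homogeneous stream is the set of members of $\mathcal F$ that avoid it.

Let $F,F'\in\mathcal F$ and $w\in F\setminus F'$. Since $F'=\cl(F')$, the word $w$ contains all pieces of some stream avoided by $F'$. A homogeneous substream of it has a type that contains $F'$ but not $F$. Hence, if $\mathcal F$ is infinite, then there are infinitely many types.

Take $r$ homogeneous streams of distinct types, and build one stream from infinitely many pieces of each. Colour each piece, represented by its first position, according to the stream it came from. A substream is homogeneous if and only if almost all of its pieces have one colour. By Lemma~\ref{lem:colours}, the number $r$ is bounded.
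\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a definable Borel language. For finite words $u,u'$ of the same length $y$, let $D(u,u')$ be the set of words $t$ with the following property: for some labelling $v$ of $[y,\infty)$ that agrees with $t$ on almost all positions, exactly one of $uv,u'v$ is in $L$. These languages are tail-invariant and Borel, so there are finitely many of them, by Lemma~\ref{lem:family}. Pick a word from each nonempty one, obtaining $t_1,\ldots,t_b$. Call a labelling of $[y,\infty)$ a \emph{test} if it agrees with some $t_j$ on almost all positions. Two words of the same length with different residuals $u^{-1}L\ne u'^{-1}L$ are distinguished by a test.

Consider the layered automaton with $Q_y=\{u^{-1}L:|u|=y\}$. Suppose that it is not $k$-thin, and take $x$ and $m$ as in~\eqref{eq:thick}. Define the profile of a test $v$ that starts at $y>x$ to be
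\begin{align*}
\{u\in\Sigma^x : u\cdot m[x,y)\cdot v\in L\}.
\end{align*}
As in Lemma~\ref{lem:closure}, more than $\log_2k$ profiles appear for infinitely many $y$. A test is described by a piece together with a number $j\le b$, which says that $t_j$ is followed after the piece. Build a stream of such descriptions in which each of these profiles appears infinitely often, and use the profiles as colours. With this stream, $x$, $m$ and $t_1,\ldots,t_b$ as parameters, equality of profiles is expressed by a formula independent of $k$. By Lemma~\ref{lem:colours}, such $k$ are bounded. Thus the automaton is $k$-thin for some $k$.

The blocks $B_n=[x_n,x_{n+1})$ of this automaton are definable. Number the elements of $Q^n(w)$ in the order of the lexicographically least words $u\in\Sigma^{x_n}$ that lead to them. This numbering is definable as well. Let $L'$ be the set of words $(w,q)$ over $\Sigma\times\{1,\ldots,k\}$ such that, for almost all $n$, the suffix of $w$ from $x_{n+1}$ belongs to the element of $Q^n(w)$ with number $q(x_n)$. The language $L'$ is definable, Borel and tail-invariant. By Lemma~\ref{lem:chain} it is locally regular, say recognised by $(h,\alpha)$ with semigroup $S$. Let $q_w$ label each block $B_n$ by the number of the residual of $w[0,x_{n+1})$. Then
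\begin{align*}
w\in L\quad\Leftrightarrow\quad(w,q_w)\in L'.
\end{align*}

It remains to eliminate $q_w$. Choose, alternately, block boundaries $0=y_0<y_1<\cdots$ and indices $0=i_0<i_1<\cdots$, so that the letters of $h$ before $i_n$ depend only on positions before $y_{n+1}$, and the remaining letters depend only on positions from $y_n$ on. The letters with indices in $[i_n,i_{n+1})$ then depend only on $[y_n,y_{n+2})$. Given the restriction of $w$ to this interval, the number $q_w(y_n)$ determines $q_w$ on the entire interval. Hence it determines both $q_w(y_{n+1})$ and the value of $(w,q_w)$ from $i_n$ to $i_{n+1}$. Let the $n$-th letter of $g(w)$ be the resulting partial function
\begin{align*}
\{1,\ldots,k\}\to\{1,\ldots,k\}\times S.
\end{align*}
The map $g$ is local. Since $q_w(0)=1$, a finite automaton that reads $g(w)$ can recover the sequence of values, and membership in $L'$ is an $\omega$-regular property of this sequence. Therefore $L$ is locally regular.
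\end{proof}

\section{Shifting a language}
Theorem~\ref{thm:shift} needs one more ingredient, which concerns finite words.

\begin{lemma}\label{lem:finite}
Let $K$ be a language of nonempty finite words. If the set of all pieces that carry a word from $K$ is asymptotically definable, then $K$ is regular.
\end{lemma}
\begin{proof}
Let $f(n)$ be the least $\ell$ such that any two nonempty words of length at most $n$, with different residuals for $K$, are distinguished by a continuation of length at most $\ell$. The function $f$ is nondecreasing. Suppose that $K$ is not regular. Then $f$ tends to infinity, and so do the gaps in the sequence
\begin{align*}
d_0=1,\qquad d_{i+1}=d_i+f(d_i)+1.
\end{align*}

Inside a finite interval, the position $y+f(y-x)$ can be defined from $x<y$ by following the definition of $f$. The two words are written so that they end just before $y$ and start no earlier than $x$, and continuations range over those that fit in the interval. The result is correct if the interval extends far enough beyond $y$. Since \mso can iterate a definable function, there is a formula $\delta(x,y)$ which says that $y-x\in\{d_0,d_1,\ldots\}$, again provided that the interval extends far enough.

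Let $c_1,\ldots,c_r\in\{1,\ldots,k\}$. Choose $d>k$ from the sequence so that both adjacent gaps exceed $k$. Starting at any position, mark $r$ rows of $k$ consecutive positions, each row being the previous one shifted by $d$. Take an interval that extends far beyond the last row. If $x$ and $y$ are in consecutive rows, then $\delta(x,y)$ holds exactly when they have the same offset in their rows. By transitive closure, a fixed formula defines equality of offsets for any two marked positions. Taking for $x_i$ the $c_i$-th position of the $i$-th row, we see that this formula matches colours. This contradicts Lemma~\ref{lem:intervals}.
\end{proof}

\begin{lemma}\label{lem:prefix}
Every prefix-independent definable Borel language is $\omega$-regular.
\end{lemma}
\begin{proof}
We first show that if $M$ is such a language, then $\cl(M)$ is $\omega$-regular and prefix-independent. Let $C$ be as in Lemma~\ref{lem:principal}. By prefix-independence, $M$ avoids a stream if and only if it avoids that stream shifted by one position. Hence the pieces whose membership in $C$ changes under this shift form a bounded set. Otherwise, they would contain a stream that lies in $C$ while its shift is disjoint from $C$, or the other way round. Thus there is a language $K$ of finite words such that a piece which starts far enough is in $C$ exactly when it carries a word from $K$. By Lemma~\ref{lem:finite}, the language $K$ is regular. By~\eqref{eq:closure}, a word is in $\cl(M)$ if and only if some suffix of it has all its nonempty finite factors in $K$. This condition is $\omega$-regular and prefix-independent.

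A prefix-independent language is tail-invariant. By induction, all of its closures $F_i$ are $\omega$-regular and prefix-independent. We conclude by Lemma~\ref{lem:chain} and~\eqref{eq:difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
If $L$ is $\omega$-regular, then the suffix predicate is definable in \mso, and B\"uchi's theorem applies. For the converse, take as the fixed decidable logic the extension by the suffix predicate.

We first show that $L$ has finitely many residuals. Define $D(u,u')$ as in the proof of Theorem~\ref{thm:main}, but now for any two pieces that end at the same position, with $uv$ and $u'v$ read as infinite words from the starts of the pieces. The suffix predicate defines these languages by one formula. By Lemma~\ref{lem:family}, they take finitely many values, say $b$.

Let $f(n)$ be the least $\ell$ for which there exist infinite words $t_1,\ldots,t_b$ such that any two nonempty words of length at most $n$, with different residuals, are distinguished by a continuation $zt_j$ with $|z|=\ell$. Such an $\ell$ exists: place all these words so that they end at one position, and take tails of representatives of the nonempty languages $D(u,u')$. The suffix predicate can express that a piece carries a word from
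\begin{align*}
K=\{0^n1^{f(n)}:n\ge1\}.
\end{align*}
By Lemma~\ref{lem:finite}, the language $K$ is regular. By pumping, $f$ is bounded, say by $\ell$. For every $n$, the nonempty words of length at most $n$ then have at most $2^{b|\Sigma|^\ell}$ residuals. Hence the set $Q$ of all residuals is finite.

Let $L'$ be the set of words $(w,q)$ over $\Sigma\times Q$ such that, for almost all $x$, the suffix of $w$ from $x$ belongs to $q(x)$. This language is Borel and prefix-independent. It is also definable: to test membership in $u^{-1}L$, write $u$ just before $x$ and use the suffix predicate. By Lemma~\ref{lem:prefix}, it is $\omega$-regular. A word is in $L$ if and only if its annotation by the run of the finite automaton of residuals is in $L'$. Therefore $L$ is $\omega$-regular.

Finally, if $L$ is prefix-independent, then the suffix predicate is equivalent to $L(w)$.
\end{proof}

The languages of words with unbounded blocks and of ultimately periodic words are Borel, prefix-independent and not $\omega$-regular, so Theorem~\ref{thm:shift} includes the undecidability results of~\cite{BPT16,BDGPS20}. It applies equally to the sets of density zero, to the normal sequences, and to every Borel prefix-independent winning condition for games that is not $\omega$-regular. Theorem~\ref{thm:main} needs no invariance at all. For example, it shows that adding any $\mathbf\Sigma^0_3$-hard Borel language to \mso gives an undecidable logic.

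\end{document}
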